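# Crepant resolutions of type A Slodowy slices by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagishi proved that the projective crepant resolutions of a Slodowy slice in a nilpotent orbit closure of $\mathfrak{sl}_N$ are exactly the restrictions of those of the orbit closure. We give a short elementary proof. A change of basis shows that every line bundle on a resolved slice is a product of powers of tautological determinants. Sorting the exponents by adjacent transpositions then produces any prescribed crepant resolution. We also give direct proofs of Yamagishi's theorems on ample cones, product decompositions and the number of resolutions.

## 1. Introduction

We work over $\mathbb C$. As in [Y], all resolutions are projective, and resolutions of a variety are considered up to isomorphism over that variety.

Let $V=\mathbb C^N$, $G=GL(V)$ and $\mathfrak g=\mathfrak{gl}(V)$. For a partition $d$ of $N$, let $O_d$ be the nilpotent orbit of Jordan type $d$. Fix $e\in O_{d'}\subset\overline{O_d}$, and let $f$ be the opposite nilpotent in an $\mathfrak{sl}_2$-triple containing $e$ (with $f=0$ if $e=0$). Put
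$$S=e+\mathfrak g^f,\qquad X=\mathcal S_{d',d}=S\cap\overline{O_d},$$
where $\mathfrak g^f$ is the centraliser of $f$. Nilpotent matrices are traceless, so using $\mathfrak{sl}_N$ gives the same $X$. For $e=0$ we get $X=\overline{O_d}$.

Let $a_1\ge\dots\ge a_m>0$ be the column lengths of $d$, and let $c_1\ge\dots\ge c_m\ge0$ be those of $d'$. For $b\in\mathbb Z_{\ge0}^m$ with sum $N$, let $\mathcal F_b$ be the variety of flags $0=U_0\subset\dots\subset U_m=V$ with $\dim U_i/U_{i-1}=b_i$. Put
$$T_b=T^*\mathcal F_b=\{(x,U)\in\mathfrak g\times\mathcal F_b: xU_i\subset U_{i-1}\text{ for all }i\},\qquad Y_b=T_b\times_{\mathfrak g}S .$$
Unless stated otherwise, $b$ is a rearrangement of $a=(a_1,\dots,a_m)$. Let $N(d)$ be the number of distinct rearrangements.

The main theorem is the following. It contains [Y, Theorem 1.1].

**Theorem A.** *The crepant resolutions of $X$ are exactly the maps $Y_b\to X$. In particular, those of $\overline{O_d}$ are exactly the maps $T_b\to\overline{O_d}$. Hence every crepant resolution of $\overline{O_d}$ restricts to one of $X$, and every crepant resolution of $X$ is such a restriction.*

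The next two statements contain the remaining results [Y, Theorems 1.2, 1.3 and Corollary 1.4]. Strict transform identifies the Picard groups of all crepant resolutions of $X$, and we will see that $\operatorname{Pic}Y_b=H^2(Y_b,\mathbb Z)$. The *ample cones* in $H^2(Y_b,\mathbb R)$ are those of the various crepant resolutions. Call $k$ a *cut* if $1\le k<m$ and
$$a_1+\dots+a_k=c_1+\dots+c_k .$$

**Theorem B.** *The restriction map $H^2(T_b,\mathbb R)\to H^2(Y_b,\mathbb R)$ is surjective. It is an isomorphism if and only if there is no cut. In that case it maps the set of ample cones bijectively to the set of ample cones, and $X$ has exactly $N(d)$ crepant resolutions.*

**Theorem C.** *Divide the Young diagrams of $d'$ and $d$ after column $k$, for every cut $k$. Let $(d'^{\,i},d^i)$, $1\le i\le r$, be the resulting pairs, and put $X_i=\mathcal S_{d'^{\,i},d^i}$. Then $X\cong X_1\times\dots\times X_r$, and:*

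1. *The crepant resolutions of $X$ are exactly the products of crepant resolutions of the $X_i$.*
2. *For each $X_i$, the restriction map of Theorem B is an isomorphism.*
3. *The group $H^2$ of such a product is the direct sum of the groups $H^2$ of its factors, and the ample cones are exactly the products of ample cones.*

*In particular, $X$ has exactly $\prod_iN(d^i)$ crepant resolutions.*

### Previous proofs

The case $e=0$ is due to Fu [Fu] and Namikawa [N1]. The general case is due to Yamagishi [Y]. His proof realises $X$ as a Nakajima quiver variety by Maffei's theorem [Ma]. It computes the Picard group from Brundan and Ostrik's description of the cohomology of Spaltenstein varieties [BO]. It then compares variation of GIT quotients with the chamber decomposition supplied by [BCHM].

Bellamy, Craw and Schedler [BCS] generalised the classification to a large class of quiver varieties, without using [BCHM]. Their proof uses variation of GIT quotients, the Kirwan surjectivity theorem of McGerty and Nevins [MN], and Kaledin's semismallness theorem. Applying it to $X$ still requires the identification with a quiver variety. There is also a general description of the chambers through Poisson deformations [N2].

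### What is new

The contribution of this paper is the proof, which uses none of the results just listed, including the case $e=0$. It has two steps.

* The variety $Y_b$ is a retract of an open subset of a vector bundle over $\mathcal F_b$. Hence all its line bundles come from $\mathcal F_b$ (Section 3). This replaces the appeal to [BO] or [MN].
* If two adjacent exponents of a movable line bundle are out of order, they can be exchanged, together with the corresponding entries of $b$ (Section 4). This replaces GIT and the minimal model program. Flops, divisorial walls and walls that disappear on the slice need no separate treatment.

Theorem A is proved in Sections 2–4, and Theorems B and C in Sections 5–6.

Several ingredients are adapted from earlier work, and we prove them in the form we need. Lemma 3 is a version of Kostant's normal form (compare [GG, Lemma 2.1]). The chart in Proposition 4 is suggested by the lattice description of slices in [MV]. The exchange of image and kernel in Section 4 is the stratified Mukai flop, as in [N1, §§3–4]. Lemma 8 is a variant of Kraft and Procesi's column removal [KP2].

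## 2. Preliminaries

Besides textbook algebraic geometry and $\mathfrak{sl}_2$-theory, the proof of Theorem A uses three classical facts.

* **(F1)** $\overline{O_d}=\{x\in\mathfrak g:\dim\ker x^k\ge a_1+\dots+a_k\text{ for }1\le k\le m\}$, and this variety is normal [KP1].
* **(F2)** If the nonzero entries of a sequence $b$ are the column lengths of a partition $\lambda$ in some order, then $T_b\to\mathfrak g$ has image $\overline{O_\lambda}$ and is an isomorphism over $O_\lambda$ [He].
* **(F3)** The conjugation map $G\times S\to\mathfrak g$ is smooth [Sl, §7.4].

**A grading.** Decompose $V$ into irreducible $\mathfrak{sl}_2$-modules, with lowest weight vectors $w_1,\dots,w_n$. The vectors $e^jw_i$ with $0\le j<d'_i$ form a basis of $V$. Give $e^jw_i$ the degree $d'_i-j$. This defines gradings $V=\bigoplus_{k\ge1}V_k$ and $\mathfrak g=\bigoplus_k\mathfrak g_k$, with
$$\dim V_k=c_k,\qquad e\in\mathfrak g_{-1},\qquad f\in\mathfrak g_1,\qquad V_{\le k}=\ker e^k,\qquad V_{>k}=\operatorname{im}f^k .$$
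A matrix commuting with $e$ preserves each $\ker e^k$, and one commuting with $f$ preserves each $\operatorname{im}f^k$. Therefore
$$\mathfrak g^e\subset\mathfrak g_{\le0},\qquad \mathfrak g^f\subset\mathfrak g_{\ge0}.\tag{1}$$

Let $\gamma(t)\in G$ multiply $e^jw_i$ by $t^{\,n(d'_i-j)+i}$. The $\mathbb C^*$-action
$$t\cdot x=t^n\gamma(t)\,x\,\gamma(t)^{-1}\tag{2}$$
fixes $e$, preserves $\mathfrak g^f$ and $\overline{O_d}$, and has positive weights on $\mathfrak g_{\ge0}$. So it contracts $X$ to $e$ as $t\to0$. In particular, $X$ is connected.

The next two lemmas are standard.

**Lemma 1.** *$X$ is a normal affine variety with trivial canonical class, and $Y_b\to X$ is a crepant resolution.*

*Proof.* The maps $G\times X\to\overline{O_d}$ and $G\times Y_b\to T_b$ are base changes of the smooth map in (F3). Thus $Y_b$ is smooth and $X$ is normal, hence irreducible. Smooth maps are open, so the parts of $X$ and $Y_b$ lying over $O_d$ are dense. By (F2), the projective map $Y_b\to X$ is birational.

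The canonical bundles of $G\times S$, $\mathfrak g$ and the cotangent bundle $T_b$ are trivial. Hence so is that of $G\times Y_b=(G\times S)\times_{\mathfrak g}T_b$, and so is that of $Y_b$. Pushing forward shows that $K_X$ is trivial, and the resolution is crepant. ∎

Call an open subset *big* if its complement has codimension at least two.

**Lemma 2.** *Let $Y$ and $Z$ be crepant resolutions of $X$.*

*(a) The birational map $\varphi:Y\dashrightarrow Z$ over $X$ is an isomorphism between big open subsets. It therefore identifies line bundles on $Y$ and $Z$, together with their global sections.*

*(b) If a very ample line bundle on $Z$ is globally generated on $Y$, then $\varphi$ is an isomorphism.*

*Proof.* Since $Z\to X$ is proper, the domain of definition of $\varphi$ is big. A generator of $K_X$ pulls back to nowhere vanishing volume forms on $Y$ and $Z$, and these correspond under $\varphi$. So $\varphi$ is étale on its domain. Being birational, it is an open immersion there. The same holds for $\varphi^{-1}$, so $\varphi$ identifies the two domains. This proves (a).

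For (b), choose finitely many sections that embed $Z$ as a closed subvariety of $X\times\mathbb P^l$ and also generate the bundle on $Y$. They show that $\varphi$ is defined everywhere. It is then a proper open immersion, hence an isomorphism. ∎

We use the identification in (a), the strict transform, without further mention. A line bundle is *movable* if its global sections generate it on a big open subset. By (a), this does not depend on the crepant resolution.

## 3. Every line bundle comes from the flag variety

Put $H=e+\mathfrak g_{\ge0}$, which contains $S$ by (1). The unipotent group $M=1+\mathfrak g_{>0}$ acts on $H$ by conjugation.

**Lemma 3.** *The map $M\times S\to H$, $(u,s)\mapsto usu^{-1}$, is an isomorphism.*

*Proof.* By $\mathfrak{sl}_2$-theory, $\mathfrak g=\mathfrak g^f\oplus[e,\mathfrak g]$. By (1), $\operatorname{ad}e$ is injective on $\mathfrak g_{>0}$. So for $k\ge0$, each element of $\mathfrak g_k$ is uniquely of the form $s_k-[e,u_{k+1}]$ with $s_k\in\mathfrak g^f\cap\mathfrak g_k$ and $u_{k+1}\in\mathfrak g_{k+1}$.

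Given $x=e+\sum_{k\ge0}x_k\in H$, we solve $xu=us$ for $u=1+\sum_{k\ge1}u_k\in M$ and $s=e+\sum_{k\ge0}s_k\in S$. In degree $k\ge 0$ the equation reads
$$s_k-[e,u_{k+1}]=x_k+\sum_{j=1}^k(x_{k-j}u_j-u_js_{k-j}).$$
By induction on $k$ there is a unique solution, and it is polynomial in $x$. ∎

**Proposition 4.** *The pullback $\operatorname{Pic}\mathcal F_b\to\operatorname{Pic}Y_b$ is surjective.*

*Proof.* For $x\in\mathfrak g$ and $v=(v_1,\dots,v_n)\in V^n$, define $g=g(x,v)\in\operatorname{End}V$ by
$$g(e^jw_i)=x^jv_i\qquad(0\le j<d'_i).$$
Let $W\subset T_b\times V^n$ be the set of triples $(x,U,v)$ for which $g$ is invertible. It is open in a vector bundle over $\mathcal F_b$, so $\operatorname{Pic}\mathcal F_b\to\operatorname{Pic}W$ is surjective. We show that $Y_b$ is a retract of $W$.

Let $(x,U,v)\in W$. By the definition of $g$, the matrix $g^{-1}xg-e$ vanishes on $V_{\ge2}$. Since $1$ is the lowest degree in $V$, this matrix lies in $\mathfrak g_{\ge0}$. Lemma 3 gives $g^{-1}xg=usu^{-1}$, with $u\in M$ and $s\in S$ depending regularly on the point. We obtain a morphism
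$$\rho:W\to Y_b,\qquad \rho(x,U,v)=\big(s,\ (gu)^{-1}U\big).$$

Now let $x\in S$ and take $v=w=(w_1,\dots,w_n)$. By (1), $x^jw_i$ equals $e^jw_i$ plus terms of higher degree, so $g\in M$. Hence $\iota(x,U)=(x,U,w)$ defines a morphism $\iota:Y_b\to W$ over $\mathcal F_b$. At such a point, the uniqueness in Lemma 3 forces $u=g^{-1}$ and $s=x$. Thus $\rho\iota=\mathrm{id}$, and $\iota^*:\operatorname{Pic}W\to\operatorname{Pic}Y_b$ is surjective. ∎

Let $L_i=\det(U_i/U_{i-1})$. These line bundles generate $\operatorname{Pic}\mathcal F_b$, with the single relation $L_1\otimes\dots\otimes L_m\cong\mathcal O$. So every line bundle on $Y_b$ has the form
$$L_b(\theta)=\bigotimes_{i=1}^mL_i^{\theta_i}\cong\bigotimes_{i=1}^{m-1}\det(V/U_i)^{\theta_{i+1}-\theta_i},\qquad\theta\in\mathbb Z^m.\tag{3}$$
We do not claim that $\theta$ is unique. The second expression shows that $L_b(\theta)$ is globally generated if $\theta_1\le\dots\le\theta_m$.

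## 4. Sorting the exponents

Fix $1\le i<m$. At a point $(x,U)\in Y_b$, let $\bar x$ be the endomorphism of $Q=U_{i+1}/U_{i-1}$ induced by $x$. When $x$ and the other $U_j$ are fixed, the only condition on the $b_i$-dimensional subspace $U_i/U_{i-1}$ is
$$\operatorname{im}\bar x\ \subset\ U_i/U_{i-1}\ \subset\ \ker\bar x.\tag{4}$$
In particular, $\operatorname{rk}\bar x\le\min(b_i,b_{i+1})$. Let $Y_b^\circ$ be the open set where equality holds. Let $b'$ and $\theta'$ be obtained from $b$ and $\theta$ by exchanging entries $i$ and $i+1$. Define $Y_{b'}^\circ$ in the same way.

**Lemma 5.** *(a) Every point of $Y_b\setminus Y_b^\circ$ lies on a curve $\mathbb P^1\subset Y_b$ on which $L_b(\theta)$ has degree $\theta_{i+1}-\theta_i$ for all $\theta$.*

*(b) There is an isomorphism $Y_b^\circ\cong Y_{b'}^\circ$ over $X$ that identifies $L_b(\theta)$ with $L_{b'}(\theta')$.*

*Proof.* (a) At such a point both inclusions in (4) are strict. So $U_i$ moves in a pencil, with $x$ and the other $U_j$ fixed. On this pencil $L_i=\mathcal O(-1)$ and $L_{i+1}=\mathcal O(1)$, and the other $L_j$ are trivial.

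(b) By symmetry, assume $b_i\le b_{i+1}$. On $Y_b^\circ$, condition (4) says $U_i/U_{i-1}=\operatorname{im}\bar x$. On $Y_{b'}^\circ$ it says $U_i/U_{i-1}=\ker\bar x$. The image and kernel are subbundles, because the rank is constant. Exchanging them gives the isomorphism.

Write $L_j'$ for the tautological determinants on $Y_{b'}$. Then
$$L'_{i+1}=\det(Q/\ker\bar x)\cong\det(\operatorname{im}\bar x)=L_i .$$
Since $L'_i\otimes L'_{i+1}\cong\det Q\cong L_i\otimes L_{i+1}$, we also get $L_i'\cong L_{i+1}$. The other $L_j$ are unchanged. ∎

**Proposition 6.** *Every movable line bundle $A$ is globally generated on some $Y_b$.*

*Proof.* By (3), we can write $A=L_b(\theta)$. Among all such pairs $(b,\theta)$, choose one for which $\theta$ has the fewest inversions. It suffices to show that $\theta$ is nondecreasing.

Suppose $\theta_i>\theta_{i+1}$. By Lemma 5(a), every section of $A$ vanishes at every point of $Y_b\setminus Y_b^\circ$. Since $A$ is movable, $Y_b^\circ$ is big. By Lemma 2(a), its image $Y_{b'}^\circ$ is big in $Y_{b'}$. Lemma 5(b) now gives $A=L_{b'}(\theta')$. But $\theta'$ has fewer inversions than $\theta$, a contradiction. ∎

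**Proof of Theorem A.** Each $Y_b$ is a crepant resolution by Lemma 1. Conversely, let $Z$ be a crepant resolution of $X$ and $A$ a very ample line bundle on $Z$. Then $A$ is movable, so by Proposition 6 it is globally generated on some $Y_b$. By Lemma 2(b), $Z\cong Y_b$ over $X$. The case $e=0$ gives the statement for $\overline{O_d}$, and $Y_b$ is by definition the restriction of $T_b$. ∎

*Remark.* In [Y], ample cones are attached to all normal $\mathbb Q$-factorial varieties $Z$, projective over $X$, that are isomorphic over $X$ in codimension one to a crepant resolution. This gives the same cones. Indeed, for such a $Z$ the argument above gives a proper birational morphism $Y_b\to Z$ contracting no divisor. It is an isomorphism, because the exceptional locus over a $\mathbb Q$-factorial variety has pure codimension one.

## 5. Cohomology and ample cones

To pass from Picard groups to cohomology we use one more standard fact.

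* **(F4)** Let $\mathbb C^*$ act on a smooth quasi-projective variety with finitely many fixed points, so that every point has a limit as $t\to0$. Then the variety is paved by affine spaces [BB]. Consequently, the cycle map from its Chow ring to its integral cohomology ring is an isomorphism [Ful, Example 19.1.11].

The action (2) lifts to $Y_b$ by $(x,U)\mapsto(t\cdot x,\gamma(t)U)$. Limits exist because $Y_b\to X$ is proper. The weights of $\gamma$ on $V$ are distinct, so there are finitely many fixed points. Thus (F4) applies to $Y_b$, to $T_b$ (the case $e=0$), and to products of such varieties. For all of them,
$$\operatorname{Pic}=H^2(-,\mathbb Z)\qquad\text{and}\qquad H^1(-,\mathbb Z)=0.\tag{5}$$
With Proposition 4, this proves the surjectivity in Theorem B, even with integer coefficients.

**Lemma 7.** *If there is no cut, then $\operatorname{Pic}T_b\to\operatorname{Pic}Y_b$ is an isomorphism, and a line bundle on $T_b$ is ample if and only if its restriction is ample.*

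*Proof.* Fix $1\le i<m$. Obtain $\hat b$ from $b$ by moving one unit from the smaller of $b_i,b_{i+1}$ to the larger (in either direction if they are equal). For $k<m$, any $k$ entries of $\hat b$ have sum at most
$$a_1+\dots+a_k+1\le c_1+\dots+c_k,$$
because $k$ is not a cut. By (F1) and (F2), there is a point $(e,\hat U)\in T_{\hat b}$.

The endomorphism $\bar e$ of $\hat U_{i+1}/\hat U_{i-1}$ has square zero, and its rank is at most $\min(\hat b_i,\hat b_{i+1})<\min(b_i,b_{i+1})$. So $\dim\operatorname{im}\bar e<b_i<\dim\ker\bar e$. Replacing $\hat U_i$ by a subspace as in (4) gives a point of $Y_b\setminus Y_b^\circ$.

By Lemma 5(a), for each $i$ there is therefore a complete curve in $Y_b$ on which $L_b(\theta)$ has degree $\theta_{i+1}-\theta_i$. If $L_b(\theta)$ is trivial on $Y_b$, then $\theta$ is constant, so $L_b(\theta)$ is trivial on $T_b$. If it is ample on $Y_b$, then $\theta$ is strictly increasing, so it is ample on $\mathcal F_b$ and hence on $T_b$. Finally, ample bundles restrict to ample bundles. ∎

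**Proof of Theorem B when there is no cut.** By Lemma 7 and (5), restriction is an isomorphism on $H^2$.

Let $b$ and $b'$ be any two rearrangements of $a$. The domain of definition of $T_b\dashrightarrow T_{b'}$ is big and $G$-stable. Since $G\times Y_b\to T_b$ is smooth, this domain meets $Y_b$ in a big open set. So restriction commutes with strict transform. By Lemma 7 applied to $b'$, restriction carries the ample cone of $T_{b'}$ onto that of $Y_{b'}$. By Theorem A, these are all the ample cones on both sides. This gives the bijection.

It remains to count. If $T_b$ and $T_{b'}$ have the same ample cone, they are isomorphic over $\overline{O_d}$ by Lemma 2(b). The isomorphism is $G$-equivariant, because it is so over $O_d$. On the fibres over $0$ it gives an equivariant isomorphism $\mathcal F_b\cong\mathcal F_{b'}$. The stabiliser of a flag determines the flag, so $b=b'$. Thus the $N(d)$ resolutions $Y_b$ have distinct ample cones and are pairwise non-isomorphic. ∎

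The one remaining claim of Theorem B, that restriction is not injective when there is a cut, is proved at the end of the next section.

## 6. The product decomposition

**Lemma 8.** *Let $k$ be a cut. Let $(d'^{\,1},d^1)$ consist of the first $k$ columns of $(d',d)$, and $(d'^{\,2},d^2)$ of the remaining columns. Then $X\cong X_1\times X_2$, where $X_i=\mathcal S_{d'^{\,i},d^i}$.*

*Proof.* Put $V^1=V_{\le k}$ and $V^2=V_{>k}$. In block form,
$$e=\begin{pmatrix}e_1&\varepsilon\\0&e_2\end{pmatrix},$$
where $\varepsilon$ maps $V_{k+1}$ into $V_k$ and kills $V_{>k+1}$. Our basis of $V$ splits into Jordan bases for $e_1$ and $e_2$, which have types $d'^{\,1}$ and $d'^{\,2}$. Choose $\mathfrak{sl}_2$-triples adapted to these bases, and define $H_i$, $M_i$ and $X_i$ accordingly. The gradings are those inherited from $V$, shifted by $k$ on $V^2$. Hence $M=R\rtimes(M_1\times M_2)$, where $R=1+\operatorname{Hom}(V^1,V^2)$.

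The elements of $H$ preserving $V^1$ are the matrices
$$J(y,z)=\begin{pmatrix}y&\varepsilon\\0&z\end{pmatrix},\qquad y\in H_1,\ z\in H_2 .$$
The map $J$ is $(M_1\times M_2)$-equivariant, because $u_1\varepsilon=\varepsilon=\varepsilon u_2$ for $u_i\in M_i$.

For every $x\in H$ we have $\ker x^k\cap V^2=0$. To see this, note that $e^k$ is injective on $V^2$, and consider the component of lowest degree of a nonzero vector. So if $y^k=0$, then $J=J(y,z)$ satisfies $\ker J^k=V^1$. It follows that
$$\dim\ker J^l=\dim\ker y^l\quad(l\le k),\qquad\dim\ker J^{k+l}=\dim V^1+\dim\ker z^l\quad(l\ge0).$$
Since $k$ is a cut, $\dim V^1=a_1+\dots+a_k$. By (F1), such a $J$ lies in $\overline{O_d}$ if and only if $y\in\overline{O_{d^1}}$ and $z\in\overline{O_{d^2}}$.

Conversely, let $x\in H\cap\overline{O_d}$. Then $\dim\ker x^k\ge\dim V^1$, so $\ker x^k$ is a complement to $V^2$. Thus $\ker x^k=uV^1$ for a unique $u\in R$. This $u$ depends regularly on $x$, since $x^k$ has constant rank. Moreover, $u^{-1}xu=J(y,z)$ with $y^k=0$. We have shown that $(u,y,z)\mapsto uJ(y,z)u^{-1}$ is an isomorphism
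$$R\times(H_1\cap\overline{O_{d^1}})\times(H_2\cap\overline{O_{d^2}})\ \cong\ H\cap\overline{O_d}.$$
Applying Lemma 3 to $H_1$, $H_2$ and $H$ turns this into an isomorphism
$$M\times X_1\times X_2\cong M\times X$$
that is equivariant for left multiplication by $M$. Taking quotients by $M$ proves the lemma. ∎

**Proof of Theorem C.** Repeated use of Lemma 8 gives $X\cong\prod X_i$. The pairs $(d'^{\,i},d^i)$ have no cuts, so assertion 2 was proved in Section 5.

A product $Y=\prod Y_i$ of crepant resolutions $Y_i\to X_i$ is a crepant resolution of $X$. By (5) and the Künneth formula,
$$\operatorname{Pic}Y=H^2(Y,\mathbb Z)=\bigoplus H^2(Y_i,\mathbb Z)=\bigoplus\operatorname{Pic}Y_i .$$
This decomposition commutes with strict transforms in the factors.

Let $Z$ be any crepant resolution of $X$, and let $A$ be very ample on $Z$. On $Y$, write $A=A_1\boxtimes\dots\boxtimes A_r$. Since $H^0(Y,A)=\bigotimes H^0(Y_i,A_i)$ and $A$ is movable, each $A_i$ is movable. By Proposition 6, we may choose the $Y_i$ so that each $A_i$ is globally generated. Then $Z\cong Y$ by Lemma 2(b). This proves assertion 1.

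An exterior product of line bundles is ample exactly when each factor is ample. This gives assertion 3. By Section 5, the crepant resolutions of $X_i$ have $N(d^i)$ distinct ample cones. So the $\prod_iN(d^i)$ products have distinct ample cones, and the count follows. ∎

**End of the proof of Theorem B.** Let $m_i$ be the number of columns of $d^i$. By Lemma 2(a), (5) and Theorem C,
$$\dim H^2(Y_b,\mathbb R)=\sum_{i=1}^r(m_i-1)=m-r,\qquad\text{whereas}\qquad\dim H^2(T_b,\mathbb R)=m-1.$$
So restriction is an isomorphism only if $r=1$, that is, only if there is no cut. ∎

*Example.* For $d=[5,4,3,3,2,1]$ and $d'=[4,4,4,2,2,1,1]$, the column lengths are $a=(6,5,4,2,1)$ and $c=(7,5,3,3,0)$. The only cut is $k=3$. So there are $3!\cdot2!=12$ crepant resolutions, in agreement with [Y, §6].
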